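\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\tL}{\widetilde L}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ch}{ch}
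\numberwithin{equation}{section}

\begin{document}

\title[Simple Whittaker modules at arbitrary weights]{Simple Whittaker modules for classical Lie superalgebras at arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the simple Whittaker modules over any classical Lie superalgebra, with no condition on the nilpotent character and no integrality or typicality condition on the weights. The Backelin functor sends each simple highest weight module to a semisimple module whose endomorphism algebra, if non-zero, is a twisted group superalgebra. For the Lie superalgebras in Kac's list the image is simple or zero, and the simple Whittaker modules are parametrized by orbits of an explicit action of a Weyl group. As a consequence, we classify all simple modules over the principal finite $W$-superalgebras of the ortho-symplectic and exceptional Lie superalgebras. We also express the composition multiplicities of standard Whittaker modules through those of Verma modules.
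\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Whittaker modules over a reductive Lie algebra were introduced by Kostant \cite{Ko} for a non-singular character $\zeta$ of a maximal nilpotent subalgebra. McDowell \cite{Mc} and Mili\v{c}i\'c and Soergel \cite{MS} classified the simple Whittaker modules for every $\zeta$, by parabolic induction from a Levi subalgebra $\mf l_\zeta$. Backelin \cite{B} then constructed an exact functor $\Gamma_\zeta$ from the category $\mc O$ to Whittaker modules, and used it to compute the composition factors of the induced modules.

\subsection{}
For Lie superalgebras the subject began with \cite{BCW}. Chen \cite[Theorem A]{Ch} classified the simple Whittaker modules over a classical Lie superalgebra $\g$ with even Cartan subalgebra, provided that $\mf l_\zeta$ is a Levi subalgebra of $\g$ itself. He also treated the Lie superalgebras of type I, and solved the multiplicity problem for them in \cite[Theorem C]{Ch}. Chen and Cheng \cite{CC1} solved that problem whenever the Levi hypothesis holds.

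The Levi hypothesis fails for non-singular $\zeta$ over $\mf{osp}(m|2n)$ with $m\ne2$, over the exceptional Lie superalgebras, and over $\mf q(n)$. The closest earlier result without it is \cite[Theorem A]{CC2}. For basic $\g$, it classifies the simple Whittaker modules in two situations: for strongly typical central characters, and for weights that differ by an integral weight from a dominant weight whose stabilizer is the Weyl group of $\mf l_\zeta$. If $\zeta$ is non-singular, the second condition means integrality.

More recently, Chen and Cheng \cite{CC3} reduced the classification for $\mf q(n)$ to the non-singular case, treated the multiplicity problem for $\mf q(n)$, and indicated that their constructions adapt to basic Lie superalgebras. The non-singular case amounts to the study of principal finite $W$-superalgebras. Their simple modules were found in \cite{BBG} for $\mf{gl}(m|n)$ and in \cite{PS} for $\mf q(n)$; see \cite{X} for the relation with primitive ideals. To our knowledge, no general classification was available for $\mf{osp}(m|2n)$, $D(2,1;a)$, $G(3)$ and $F(4)$ at weights that are neither integral nor strongly typical. In the present paper we remove all of these restrictions.

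\subsection{}
Let $\g$ be a {\em classical}, or quasi-reductive, complex Lie superalgebra: $\g$ is finite-dimensional, $\g_\oa$ is reductive, and $\g_\ob$ is a semisimple $\g_\oa$-module. By {\em Kac's list} we mean the following Lie superalgebras:
\begin{align}
&\mf{gl}(m|n),\ \mf{sl}(m|n),\ \mf{psl}(n|n),\ \mf{osp}(2|2n),\ \mf p(n),\ [\mf p(n),\mf p(n)];\label{listI}\\
&\mf{osp}(m|2n)\ (m\neq2),\ D(2,1;a),\ G(3),\ F(4);\label{listII}\\
&\mf q(n),\ \mf{sq}(n),\ \mf{pq}(n),\ \mf{psq}(n).\label{listQ}
\end{align}

Fix a Cartan subalgebra $\ft$ of $\g_\oa$. Let $\Phi$ and $\Phi_\oa$ be the sets of roots of $\g$ and $\g_\oa$, and put $\tQ=\Z\Phi$ and $Q=\Z\Phi_\oa$. An element $H\in\ft$ with $\mathrm{Re}\,\beta(H)\ne0$ for all $\beta\in\Phi$ determines a triangular decomposition $\g=\mf n^-\oplus\mf h\oplus\mf n$. Here $\mf h_\oa=\ft$, and we allow $\mf h_\ob\neq0$. Let $\Pi_\oa\subseteq\Phi_\oa^+$ be the simple and the positive roots of $\g_\oa$. The Weyl group $W$ of $\g_\oa$ has the dot-action $w\cdot\la=w(\la+\rho_\oa)-\rho_\oa$. We write $\tM(\la)$ and $\tL(\la)$ for the Verma module and the simple module of highest weight $\la\in\ft^*$ in the category $\mc O$ of $\g$.

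Let $\zeta$ be any character of $\mf n_\oa$, and put $\Pi_\zeta=\{\alpha\in\Pi_\oa\mid\zeta(\g_\oa^\alpha)\ne0\}$. Let $\mf l_\zeta\subseteq\g_\oa$ be the corresponding Levi subalgebra, with positive roots $\Phi_\zeta^+$ and Weyl group $W_\zeta$. We call $\zeta$ {\em non-singular} if $\Pi_\zeta=\Pi_\oa$. Let $I_\zeta\subset U(\mf n_\oa)$ be the kernel of $\zeta$.

The category $\mc N(\zeta)$ consists of the finitely generated $\g_\oa$-modules that are locally finite over the center of $U(\g_\oa)$ and in which every vector is killed by a power of $I_\zeta$. The category $\tN(\zeta)$ of {\em Whittaker modules} consists of the $\g$-modules that restrict to $\mc N(\zeta)$. For $M\in\mc O$, let $\ov M$ be the product of the weight spaces of $M$. The {\em Backelin functor} is given by
\[
\Gamma_\zeta(M)=\{v\in\ov M\mid I_\zeta^kv=0\text{ for some }k\}.
\]
We put
\[
\tM(\la,\zeta):=\Gamma_\zeta(\tM(\la)),\qquad \tL(\la,\zeta):=\Gamma_\zeta(\tL(\la)).
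\]
Under the Levi hypothesis, $\tM(\la,\zeta)$ is the standard Whittaker module of \cite{Ch}, by \cite[Theorem 1]{CC1}. In our notation $\tL(\la,\zeta)$ may be zero.

\subsection{}
Neither of the usual shifted actions of $W$ governs the classification. For $M\in\mc O$ consider the finite sum
\[
\mathsf n(M):=\prod_{\beta\in\Phi_\oa^+}(1-e^{-\beta})\,\ch M,
\]
and let $W$ act on such sums by $w\cdot e^\mu=e^{w\cdot\mu}$. We shall show that there is a unique action $*$ of $W$ on $\ft^*$ such that, for $\alpha\in\Pi_\oa$,
\begin{equation}\label{star}
\begin{cases}
s_\alpha*\la=\la,&\text{if }\langle\la,\alpha^\vee\rangle\in\Z,\\
\mathsf n(\tL(s_\alpha*\la))=s_\alpha\cdot\mathsf n(\tL(\la)),&\text{otherwise.}
\end{cases}
\end{equation}
A module is {\em $\alpha$-free} if $\g_\oa^{-\alpha}$ acts on it by injective operators. We call $\la$ {\em $\zeta$-admissible} if $\tL(w*\la)$ is $\alpha$-free for all $w\in W_\zeta$ and $\alpha\in\Pi_\zeta$. Finally, we set
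\[
A_\la:=\{w\la-\la+Q\mid w\in W_\zeta,\ w*\la=\la\}\subseteq\ft^*/Q.
\]
We write $\simeq$ for isomorphism up to parity change, and $\End^\bullet$ for the superalgebra of all endomorphisms, even and odd.

\begin{thmA}
Let $\g$ be any classical Lie superalgebra, and let $\zeta$ be any character of $\mf n_\oa$.
\begin{enumerate}
\item We have $\tL(\la,\zeta)\neq0$ if and only if $\la$ is $\zeta$-admissible. In this case $\tL(\la,\zeta)$ is semisimple and is the top of $\tM(\la,\zeta)$.
\item Up to parity, every simple module in $\tN(\zeta)$ is a summand of some $\tL(\la,\zeta)$. For $\zeta$-admissible $\la$ and $\mu$, we have $\tL(\la,\zeta)\simeq\tL(\mu,\zeta)$ if $\mu\in W_\zeta*\la$. Otherwise the two modules have no common summand, even up to parity.
\item For $\zeta$-admissible $\la$, the set $A_\la$ is a finite subgroup of $\tQ/Q$. The superalgebra $D_\la:=\End^\bullet\tL(\la,\zeta)$ is a twisted group superalgebra of a finite abelian group, and $\dim D_\la=|A_\la|\cdot\dim\End^\bullet\tL(\la)$.
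\end{enumerate}
Hence the simple modules in $\tN(\zeta)$, up to parity, are parametrized by pairs consisting of an orbit $W_\zeta*\la$ of $\zeta$-admissible weights and a simple $D_\la$-supermodule, up to parity.
\end{thmA}

\subsection{}
The module $\tL(\la,\zeta)$ can have arbitrarily large length as $\g$ varies; see Example \ref{ex:osp}. This does not happen in Kac's list. Recall that a simple module is {\em of type $\mathtt Q$} if it has an odd automorphism.

\begin{thmB}
Let $\g$ belong to Kac's list, and let $\zeta$ be arbitrary. Then $\Gamma_\zeta$ sends every simple module in $\mc O$ to a simple module or to zero. The assignment $\la\mapsto\tL(\la,\zeta)$ induces a bijection
\[
\{\zeta\text{-admissible weights}\}/(W_\zeta,*)\ \longrightarrow\ \{\text{simple modules in }\tN(\zeta)\}/\simeq.
\]
Let $\la$ be $\zeta$-admissible. In cases \eqref{listI} and \eqref{listQ} we have $A_\la=0$, and $\tL(\la,\zeta)$ has the same type as $\tL(\la)$. In case \eqref{listII} we have $|A_\la|\le2$, and $\tL(\la,\zeta)$ is of type $\mathtt Q$ if and only if $A_\la\neq0$.
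\end{thmB}

For the Lie superalgebras in \eqref{listII}, both the action $*$ and admissibility are computed by odd reflections, without any knowledge of irreducible characters; see Proposition \ref{prop:explicit}.

\subsection{}
Our third result extends \cite[Theorem C]{Ch} and the multiplicity formula of \cite[Theorem 1]{CC1}. Multiplicities are counted up to parity.

\begin{thmC}
Let $\g$ and $\zeta$ be arbitrary, let $M\in\mc O$, and let $S$ be a simple summand of $\tL(\mu,\zeta)$. Then
\[
[\Gamma_\zeta(M):S]=[\tL(\mu,\zeta):S]\sum_{\nu\in W_\zeta*\mu}[M:\tL(\nu)].
\]
In particular, for $\g$ in Kac's list, any $\la$ and any $\zeta$-admissible $\mu$,
\[
[\tM(\la,\zeta):\tL(\mu,\zeta)]=\sum_{\nu\in W_\zeta*\mu}[\tM(\la):\tL(\nu)].
\]
\end{thmC}

\subsection{}
The proofs rest on the observation that $\Gamma_\zeta(M)$ retains a grading by $\ft^*/Q$, and that all of its graded submodules come from $M$. We deduce this from Soergel's Endomorphismensatz \cite{So}, using Backelin's identification of the Whittaker functor with Soergel's functor \cite[Corollary 5.4]{B}. Forgetting the grading is then a problem in Clifford theory for group-graded rings, in the sense of Dade \cite{D}.

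For non-integral $\alpha$, our formulas for $s_\alpha*\la$ are the star operations of Gorelik and Grantcharov \cite{GG} and of Coulembier and Mazorchuk \cite{CoM}. These are related to the equivalences of non-integral blocks given by twisting functors \cite{CMW,CoM}. Unlike those authors, we let integral reflections act trivially.

One point is left open: for a general $\g$ outside Kac's list, we do not compute the cocycle that defines $D_\la$ when $A_\la\ne0$.

\subsection{}
Section \ref{s2} states the known results that we use. Graded Whittaker modules are studied in Section \ref{s3}, and the action $*$ is constructed in Section \ref{s4}. Theorems A and B are proved in Section \ref{s5}. Section \ref{s6} contains the proof of Theorem C and some examples.

\section{Preliminaries}\label{s2}

\subsection{}
All $\g$-modules and their submodules are $\Z_2$-graded. Morphisms are even, unless we write $\Hom^\bullet$ or $\End^\bullet$. Let $\mc O^\oa$ be the BGG category of $\g_\oa$, with simple objects $L(\mu)$. Then $\mc O$ consists of the $\g$-modules that restrict to $\mc O^\oa$, and we put $\Ind=U(\g)\otimes_{U(\g_\oa)}-$.

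The module $\tM(\la)$ is induced from a simple $\mf h$-module of weight $\la$, and it has a unique maximal submodule. Up to parity, the $\tL(\la)$ are all the simple objects of $\mc O$; see, e.g., \cite{CCC}. The character of $\tL(\la)$ determines $\la$.

Let $\Upsilon=\{\mu\mid\langle\mu,\beta^\vee\rangle\in\Z\text{ for all }\beta\in\Phi_\oa\}$. The weights of $\tL(\la)$ lie in $\la+\tQ\subseteq\la+\Upsilon$. We set
\[
X:=\ft^*/Q,\qquad x_\la(w):=w\la-\la+Q\in X\quad(w\in W).
\]
Since $W$ acts trivially on $\Upsilon/Q$, we have
\begin{equation}\label{eq:x}
x_\la(w)=w\cdot\nu-\nu+Q\quad\text{for every }\nu\in\la+\Upsilon.
\end{equation}

For $\alpha\in\Pi_\oa$, the vectors on which $\g_\oa^{-\alpha}$ acts nilpotently form a submodule. So a simple module is either $\alpha$-free or {\em $\alpha$-finite}, meaning that this action is locally nilpotent. The module $L(\mu)$ is $\alpha$-finite if and only if $\langle\mu+\rho_\oa,\alpha^\vee\rangle\in\Z_{>0}$. We call $\mu$ {\em $\zeta$-antidominant} if $\langle\mu+\rho_\oa,\beta^\vee\rangle\notin\Z_{>0}$ for all $\beta\in\Phi_\zeta^+$.

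\subsection{}
We need three results about reductive Lie algebras. We apply them both to $\g_\oa$ and to its Levi subalgebras. Let $Y(\mu,\zeta)$ be Kostant's simple Whittaker $\mf l_\zeta$-module with the central character of highest weight $\mu$.

\begin{lem}[McDowell, Mili\v{c}i\'c--Soergel, Backelin]\label{lem:MSB}
\leavevmode
\begin{enumerate}
\item Objects of $\mc N(\zeta)$ have finite length. The simple objects are the tops $L(\mu,\zeta)$ of the modules parabolically induced from the $Y(\mu,\zeta)$. We have $L(\mu,\zeta)\cong L(\nu,\zeta)$ if and only if $\nu\in W_\zeta\cdot\mu$.
\item The functor $\Gamma_\zeta:\mc O^\oa\to\mc N(\zeta)$ is exact. It sends $L(\mu)$ to $L(\mu,\zeta)$ if $\mu$ is $\zeta$-antidominant, and to zero otherwise.
\end{enumerate}
\end{lem}

See \cite[Proposition 2.1, Theorem 2.6]{MS} and \cite[Lemma 3.2, Proposition 6.9]{B}. As $\Gamma_\zeta$ commutes with restriction to $\g_\oa$, it is also an exact functor $\mc O\to\tN(\zeta)$; see \cite[Section 5.2]{Ch}.

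\begin{lem}[Kostant {\cite[Section 4]{Ko}}]\label{lem:Ko}
Suppose that $\zeta$ is non-singular. Then $\Wh(V)=\{v\in V\mid I_\zeta v=0\}$ defines an equivalence from $\mc N(\zeta)$ to the finite-dimensional modules over the center of $U(\g_\oa)$. Every $V\in\mc N(\zeta)$ is generated by $\Wh(V)$.
\end{lem}

\begin{lem}[Soergel {\cite[Endomorphismensatz 7]{So}}]\label{lem:So}
Let $\mu$ be an antidominant weight, not necessarily integral, and let $P$ be the projective cover of $L(\mu)$ in $\mc O^\oa$. Then the center of $U(\g_\oa)$ surjects onto $\End_{\g_\oa}P$.
\end{lem}

\subsection{}
The next two lemmas are elementary; compare \cite[Section 3.1]{CC1} and \cite[Section 3.1]{CC2}. Put $\mf l=\mf l_\zeta$. Let $\mf z$ be the center of $\mf l$, and write $\mf n_\oa=\mf n_\zeta\oplus\mf u$, where $\mf n_\zeta=\mf n_\oa\cap\mf l$ and $\mf u$ is the nilradical. A module $M\in\mc O^\oa$ is the direct sum of its $\mf z$-eigenspaces $M^c$, for $c\in\mf z^*$. Each $M^c$ lies in the category $\mc O$ of $\mf l$, because this holds for Verma modules. Let $\Gamma^{\mf l}_\zeta$ be the Backelin functor of $\mf l$.

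\begin{lem}\label{lem:eigen}
For $M\in\mc O^\oa$ we have $\Gamma_\zeta(M)=\bigoplus_c\Gamma^{\mf l}_\zeta(M^c)$ inside $\ov M$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:MSB}, $\mf z$ acts locally finitely on $\Gamma_\zeta(M)$. A generalized eigenvector of $\mf z$ in $\ov M$ lies in some $\ov{M^c}$. This gives one inclusion.

Conversely, let $v\in\Gamma^{\mf l}_\zeta(M^c)$. Then $U(\mf n_\zeta)v$ is finite-dimensional, and $\mf u^k\ov{M^c}=0$ for large $k$. Hence $U(\mf n_\oa)v=U(\mf u)U(\mf n_\zeta)v$ is finite-dimensional. Since $\mf n_\zeta$ acts nilpotently on $\mf u$ and $\zeta(\mf u)=0$, the algebra $\mf n_\oa$ acts by $\zeta$ on every composition factor of this module. So $v\in\Gamma_\zeta(M)$.
\end{proof}

\begin{lem}\label{lem:ind}
For $N\in\mc O^\oa$, the natural map $\Ind\Gamma_\zeta(N)\to\Gamma_\zeta(\Ind N)$ is an isomorphism.
\end{lem}

\begin{proof}
The right $U(\g_\oa)$-module $U(\g)$ has a finite basis of weight vectors, so $\ov{\Ind N}=\Ind\ov N$. For any $\g_\oa$-module $E$, the $\mf n_\oa$-module $\Ind E$ has a finite filtration whose quotients are all isomorphic to $E$. Since $U(\mf n_\oa)$ is noetherian, $I_\zeta$-torsion modules are closed under extensions. In particular, $\ov N/\Gamma_\zeta(N)$ has no $I_\zeta$-torsion. It follows that $\Ind\Gamma_\zeta(N)$ is $I_\zeta$-torsion, while its cokernel in $\Ind\ov N$ has no $I_\zeta$-torsion.
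\end{proof}

\section{Graded Whittaker modules}\label{s3}

\subsection{Lifting of submodules}
For a subspace $S\subseteq\ov M$, let $\langle S\rangle\subseteq M$ be the span of the weight components of the elements of $S$. If $S$ is a submodule, over $\g_\oa$ or over $\g$, then so is $\langle S\rangle$.

\begin{prop}\label{prop:lift}
Let $M\in\mc O^\oa$ have all its weights in one coset of $Q$. Then every $\g_\oa$-submodule $S$ of $\Gamma_\zeta(M)$ equals $\Gamma_\zeta(\langle S\rangle)$.
\end{prop}

\begin{proof}
Suppose first that $\zeta$ is non-singular. We show that $S=\Gamma_\zeta(K)$ for some submodule $K\subseteq M$. Decomposing by central characters, we may assume that $M$ has a single generalized central character. The highest weights with this central character in the given coset of $Q$ form one orbit of the integral Weyl group, and this orbit contains exactly one antidominant weight $\mu$; see \cite[Sections 3.4--3.5]{H}. So $M$ lies in the block of $L(\mu)$.

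By Lemmas \ref{lem:MSB} and \ref{lem:Ko}, the functor $\Wh\circ\Gamma_\zeta$ is exact on this block. It sends $L(\mu)$ to $\C$ and the other simple objects to zero. The block is equivalent to the module category of a finite-dimensional algebra, so
\[
\Wh\circ\Gamma_\zeta\cong\Hom_{\g_\oa}(P,-),
\]
where $P$ is the projective cover of $L(\mu)$.

A central element $z$ of $U(\g_\oa)$ acts on $\Gamma_\zeta(M)$ by $\Gamma_\zeta(z_M)$. By naturality it acts on $\Hom_{\g_\oa}(P,M)$ by $f\mapsto z_M\circ f=f\circ z_P$. Lemma \ref{lem:So} now shows that $\Wh(S)$ corresponds to an $\End_{\g_\oa}P$-submodule $F$ of $\Hom_{\g_\oa}(P,M)$.

Choose a basis $f_1,\dots,f_r$ of $F$, and let $K$ be the image of $(f_i):P^{\oplus r}\to M$. Every map $P\to K$ lifts to $P^{\oplus r}$, so $\Hom_{\g_\oa}(P,K)=F$. Thus the submodules $\Gamma_\zeta(K)$ and $S$ have the same Whittaker vectors. They coincide by Lemma \ref{lem:Ko}.

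Now let $\zeta$ be arbitrary. By Lemma \ref{lem:eigen} we have $S=\bigoplus_cS^c$ with $S^c\subseteq\Gamma^{\mf l}_\zeta(M^c)$. Two weights of $M^c$ differ by an element of $Q$ that vanishes on $\mf z$, that is, by an element of $\Z\Pi_\zeta$. The first part, applied to $\mf l$, gives $S^c=\Gamma^{\mf l}_\zeta(K^c)$ for some $\mf l$-submodule $K^c\subseteq M^c$. Then $\langle S\rangle^c\subseteq K^c$. Using Lemma \ref{lem:eigen} again, we obtain
\[
S\subseteq\Gamma_\zeta(\langle S\rangle)=\bigoplus_c\Gamma^{\mf l}_\zeta(\langle S\rangle^c)\subseteq\bigoplus_c\Gamma^{\mf l}_\zeta(K^c)=S.\qedhere
\]
\end{proof}

\subsection{Gradings}
From now on, a {\em grading} on $V\in\tN(\zeta)$ means a decomposition $V=\bigoplus_{\Lambda\in X}V_\Lambda$ into sub-superspaces such that $\g^\beta V_\Lambda\subseteq V_{\Lambda+\beta}$ for all weights $\beta$ of $\g$. Each $V_\Lambda$ is a $\g_\oa$-submodule, so only finitely many are non-zero. For $x\in X$, define the shift $V\{x\}$ by $V\{x\}_{\Lambda+x}=V_\Lambda$. We call $V\neq0$ {\em graded-simple} if its only graded submodules are $0$ and $V$.

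A homomorphism $\phi$ between graded modules is the finite sum of its homogeneous components $\phi_x=\sum_\Lambda\mathrm{pr}_{\Lambda+x}\,\phi\,\mathrm{pr}_\Lambda$. Each $\phi_x$ is again a homomorphism.

For $M\in\mc O$, let $M_\Lambda$ be the sum of the weight spaces with weights in $\Lambda$. Then $\Gamma_\zeta(M)=\bigoplus_\Lambda\Gamma_\zeta(M_\Lambda)$ is a grading. The isomorphism in Lemma \ref{lem:ind} respects the natural gradings.

\begin{prop}\label{prop:graded}
Let $M,N\in\mc O$, and let $\mc K$ be the Serre subcategory of $\mc O$ annihilated by $\Gamma_\zeta$.
\begin{enumerate}
\item Every graded submodule of $\Gamma_\zeta(M)$ equals $\Gamma_\zeta(K)$ for some $\g$-submodule $K\subseteq M$. In particular, $\tL(\la,\zeta)$ is zero or graded-simple.
\item The functor $\Gamma_\zeta$ identifies $\Hom_{\mc O/\mc K}(M,N)$ with the space of homomorphisms $\Gamma_\zeta(M)\to\Gamma_\zeta(N)$ of degree zero.
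\item If $\tL(\la,\zeta)$ and $\tL(\mu,\zeta)$ are non-zero, then the degree zero part of $\Hom^\bullet(\tL(\la,\zeta),\tL(\mu,\zeta))$ is $\Hom^\bullet(\tL(\la),\tL(\mu))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a graded submodule. Then $K=\langle S\rangle$ is a $\g$-submodule with $K_\Lambda=\langle S_\Lambda\rangle$. Proposition \ref{prop:lift}, applied to each $M_\Lambda$, gives (1).

The functor induced on $\mc O/\mc K$ is exact and kills no non-zero object, so it is faithful. Let $\phi:\Gamma_\zeta(M)\to\Gamma_\zeta(N)$ have degree zero. By (1), its graph is $\Gamma_\zeta(K)$ for some $K\subseteq M\oplus N$. Let $p:K\to M$ and $q:K\to N$ be the projections. Then $\Gamma_\zeta(p)$ is invertible, so $p$ is invertible in $\mc O/\mc K$, and $\phi$ is the image of $qp^{-1}$. This proves (2).

Passing to $\mc O/\mc K$ does not change the morphisms between simple objects outside $\mc K$. So (3) follows from (2), applied to $\tL(\mu)$ and to its parity shift.
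\end{proof}

\subsection{Clifford theory}

\begin{prop}\label{prop:ss}
If $\tL(\la,\zeta)\ne0$, then it is semisimple and is the top of $\tM(\la,\zeta)$.
\end{prop}

\begin{proof}
Let $V$ be any graded Whittaker module. A homomorphism $t:X\to\C^\times$ defines an automorphism $\sigma_t$ of $U(\g)$, which acts on $\g^\beta$ by $t(\beta+Q)$. It also defines an operator $\tau_t$ on $V$, which acts on $V_\Lambda$ by $t(\Lambda)$. We have $\tau_t(uv)=\sigma_t(u)\tau_t(v)$, so $\tau_t$ permutes the submodules of $V$. It therefore preserves the socle and the radical of $V$. The homomorphisms $t$ separate the points of $X$, so the socle and the radical are graded. Since $V$ has finite length, a graded-simple $V$ equals its socle. This proves the first claim.

Let $N$ be the maximal submodule of $\tM(\la)$, and let $R$ be the radical of $\tM(\la,\zeta)$. By the first claim, $R\subseteq\Gamma_\zeta(N)$. Choose a projection of the semisimple module $\tM(\la,\zeta)/R$ onto $\Gamma_\zeta(N)/R$. Its component of degree zero is again such a projection, so $\Gamma_\zeta(N)/R$ has a graded complement. By Proposition \ref{prop:graded}, this complement is $\Gamma_\zeta(K)/R$ for some $K\subseteq\tM(\la)$. It is non-zero, so $K\not\subseteq N$. Hence $K=\tM(\la)$, and $R=\Gamma_\zeta(N)$.
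\end{proof}

\section{The star action}\label{s4}

\subsection{Non-integral simple reflections}
For $\alpha\in\Pi_\oa$ put $\mf l_\alpha=\g_\oa^{-\alpha}\oplus\ft\oplus\g_\oa^\alpha$, and let $M_\alpha(\nu)$ be the Verma $\mf l_\alpha$-module of highest weight $\nu$. If $\langle\la,\alpha^\vee\rangle\notin\Z$, then the $\mf l_\alpha$-composition factors of $\tL(\la)$ are simple Verma modules $M_\alpha(\nu)$, each of finite multiplicity.

\begin{prop}\label{prop:rank1}
Let $\alpha\in\Pi_\oa$ and $s=s_\alpha$, and assume that $\langle\la,\alpha^\vee\rangle\notin\Z$. There is a unique weight $\la'\in s\la+\Upsilon$ such that
\begin{equation}\label{eq:mult}
[\tL(\la'):M_\alpha(s\cdot\nu)]=[\tL(\la):M_\alpha(\nu)]\quad\text{for all }\nu\in\la+\Upsilon.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\mathsf n(\tL(\la'))=s\cdot\mathsf n(\tL(\la))$.
\item If $L(\mu)$ is a $\g_\oa$-submodule of $\tL(\la)$, then $L(s\cdot\mu)$ is a $\g_\oa$-submodule of $\tL(\la')$.
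\item If $\Pi_\eta=\{\alpha\}$, then $\tL(\la',\eta)\simeq\tL(\la,\eta)\{x_\la(s)\}$ as graded modules.
\end{enumerate}
\end{prop}

\begin{proof}
Equation \eqref{eq:mult} determines the character of $\tL(\la')$, so $\la'$ is unique. It therefore suffices to fix $\eta$ as in (3) and $L(\mu)$ as in (2), and to construct $\la'$ from these choices. After a parity change, we may assume that $L(\mu)$ lies in the even part of $\tL(\la)$.

Every weight in $\la+\Upsilon$ or $s\la+\Upsilon$ is $\eta$-antidominant. So $\Gamma_\eta$ kills no non-zero module with weights in these sets. In particular, $V:=\tL(\la,\eta)\{x_\la(s)\}$ is graded-simple. By \eqref{eq:x}, its component of degree $s\cdot\mu+Q$ contains
\[
\Gamma_\eta(L(\mu))\cong L(\mu,\eta)\cong\Gamma_\eta(L(s\cdot\mu)).
\]
Frobenius reciprocity and Lemma \ref{lem:ind} give a non-zero map $\Gamma_\eta(\Ind L(s\cdot\mu))\to V$ of degree zero, which must be surjective. By Proposition \ref{prop:graded}, its kernel comes from a submodule of $\Ind L(s\cdot\mu)$. Hence $V\cong\Gamma_\eta(N)$ as graded modules, for a quotient $N$ of $\Ind L(s\cdot\mu)$.

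The weights of $N$ lie in $s\la+\Upsilon$, and $V$ is graded-simple. So $N$ is simple, say $N\simeq\tL(\la')$. This gives (3). It also gives (2), since $N$ is generated by the image of $L(s\cdot\mu)$.

Let $\nu\in\la+\Upsilon$. The simple highest weight $\mf l_\alpha$-modules sent to $Y(\nu,\eta)$ by $\Gamma^{\mf l_\alpha}_\eta$ are $M_\alpha(\nu)$ and $M_\alpha(s\cdot\nu)$, and $s\cdot\nu\notin\nu+Q$. By Lemma \ref{lem:eigen}, the two sides of \eqref{eq:mult} are therefore the multiplicities of $Y(\nu,\eta)$ in $\tL(\la',\eta)_{s\cdot\nu+Q}$ and in $\tL(\la,\eta)_{\nu+Q}$. These $\mf l_\alpha$-modules are isomorphic by (3) and \eqref{eq:x}. This proves \eqref{eq:mult}.

Finally, \eqref{eq:mult} says that
\[
(1-e^{-\alpha})\ch\tL(\la')=s\cdot\big((1-e^{-\alpha})\ch\tL(\la)\big).
\]
Multiplying by the $s$-invariant element $\prod_{\beta\in\Phi_\oa^+\setminus\{\alpha\}}(1-e^{-\beta})$ gives (1).
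\end{proof}

We define $s_\alpha*\la:=\la'$ if $\langle\la,\alpha^\vee\rangle\notin\Z$, and $s_\alpha*\la:=\la$ otherwise. This agrees with \eqref{star}.

\begin{prop}\label{prop:action}
These operations define an action of $W$ on $\ft^*$, and $w*\la\in w\la+\Upsilon$ for all $w\in W$.
\end{prop}

\begin{proof}
Let $\Phi_{[\la]}=\{\beta\in\Phi_\oa\mid\langle\la,\beta^\vee\rangle\in\Z\}$, with Weyl group $W_{[\la]}$ and positive roots $\Phi^+_{[\la]}$. The group $W_{[\la]}$ acts simply transitively on the positive systems of $\Phi_{[\la]}$. So each coset $wW_{[\la]}$ contains a unique element $w_\la$ with $w_\la\Phi^+_{[\la]}\subseteq\Phi_\oa^+$.

Take any word in the simple reflections, with product $w$, and let $\mu$ be the result of applying it to $\la$. We claim that
\[
\mu\in w\la+\Upsilon\quad\text{and}\quad\mathsf n(\tL(\mu))=w_\la\cdot\mathsf n(\tL(\la)).
\]
This shows that $\mu$ depends only on $w$, as required.

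The claim is clear for the empty word. Assume it for a given word, and apply one more reflection $s_\alpha$. Note that $\Phi^+_{[\mu]}=w_\la\Phi^+_{[\la]}$. If $\alpha\in\Phi_{[\mu]}$, then $s_\alpha w\in wW_{[\la]}$, so $(s_\alpha w)_\la=w_\la$. Also $s_\alpha*\mu=\mu\in s_\alpha w\la+\Upsilon$, and the claim persists. If $\alpha\notin\Phi_{[\mu]}$, then $s_\alpha\Phi^+_{[\mu]}\subseteq\Phi_\oa^+$, so $(s_\alpha w)_\la=s_\alpha w_\la$. The claim then follows from Proposition \ref{prop:rank1}.
\end{proof}

\subsection{Invariance of Whittaker modules}

\begin{prop}\label{prop:inv}
For all $\la\in\ft^*$ and $w\in W_\zeta$, we have
\[
\tL(w*\la,\zeta)\simeq\tL(\la,\zeta)\{x_\la(w)\}
\]
as graded modules.
\end{prop}

\begin{proof}
Since $w*\la\in w\la+\Upsilon$, we have $x_\la(uw)=x_{w*\la}(u)+x_\la(w)$. So we may assume that $w=s_\alpha$ with $\alpha\in\Pi_\zeta$. If $\langle\la,\alpha^\vee\rangle\in\Z$, then $x_\la(w)=0$ and there is nothing to prove.

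Otherwise, choose $0\ne e\in\g_\oa^\alpha$, and let $\eta$ be the character with $\Pi_\eta=\{\alpha\}$ and $\eta(e)=\zeta(e)$. We show that $\Gamma_\zeta(M)$ can be recovered from $\Gamma_\eta(M)$, for any $M\in\mc O$.

Let $M=\bigoplus_cM^c$ be the decomposition under the center $\ker\alpha$ of $\mf l_\alpha$. By Lemma \ref{lem:eigen}, the eigenspace $\Gamma_\eta(M)^c$ consists of the vectors in $\ov{M^c}$ killed by a power of $e-\zeta(e)$. The product
\[
\widehat\Gamma_\eta(M):=\prod_c\Gamma_\eta(M)^c
\]
is a $\g$-submodule of $\ov M=\prod_c\ov{M^c}$. A vector in $\Gamma_\zeta(M)$ is killed by a power of $e-\zeta(e)$, and hence so is each of its components in this product. Therefore $\Gamma_\zeta(M)$ is the $I_\zeta$-torsion submodule of $\widehat\Gamma_\eta(M)$.

The isomorphism in Proposition \ref{prop:rank1}(3) preserves the eigenspaces of $\ker\alpha$. So it extends to the modules $\widehat\Gamma_\eta$, with the same shift of grading. Its restriction to the $I_\zeta$-torsion submodules is the desired isomorphism.
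\end{proof}

\subsection{Admissible weights}

\begin{prop}\label{prop:adm}
We have $\tL(\la,\zeta)\neq0$ if and only if $\la$ is $\zeta$-admissible.
\end{prop}

\begin{proof}
Suppose that $\tL(\la,\zeta)\neq0$, and let $w\in W_\zeta$. By Proposition \ref{prop:inv} and Lemma \ref{lem:MSB}, the module $\tL(w*\la)$ has a $\g_\oa$-composition factor with $\zeta$-antidominant highest weight. So it is not $\alpha$-finite for any $\alpha\in\Pi_\zeta$.

Conversely, let $\la$ be $\zeta$-admissible. It suffices to show that every simple $\g_\oa$-submodule $L(\mu)$ of every $\tL(w*\la)$, $w\in W_\zeta$, has $\zeta$-antidominant highest weight. Such a submodule is $\alpha$-free, so
\begin{equation}\label{eq:free}
\langle\mu+\rho_\oa,\alpha^\vee\rangle\notin\Z_{>0}\quad\text{for all }\alpha\in\Pi_\zeta.
\end{equation}
Suppose that $\langle\mu+\rho_\oa,\beta^\vee\rangle\in\Z_{>0}$ for some $w$, $\mu$ and $\beta\in\Phi_\zeta^+$. Choose these so that $\beta$ has minimal height. By \eqref{eq:free}, $\beta$ is not simple. Pick $\alpha\in\Pi_\zeta$ with $\langle\alpha,\beta^\vee\rangle>0$. Then $\gamma=s_\alpha\beta\in\Phi_\zeta^+$ has smaller height.

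If $\langle\mu,\alpha^\vee\rangle\in\Z$, then \eqref{eq:free} gives
\[
\langle\mu+\rho_\oa,\gamma^\vee\rangle=\langle\mu+\rho_\oa,\beta^\vee\rangle-\langle\alpha,\beta^\vee\rangle\langle\mu+\rho_\oa,\alpha^\vee\rangle\in\Z_{>0}.
\]
If $\langle\mu,\alpha^\vee\rangle\notin\Z$, then $L(s_\alpha\cdot\mu)\subseteq\tL((s_\alpha w)*\la)$ by Proposition \ref{prop:rank1}(2), and
\[
\langle s_\alpha\cdot\mu+\rho_\oa,\gamma^\vee\rangle=\langle\mu+\rho_\oa,\beta^\vee\rangle\in\Z_{>0}.
\]
Both cases contradict the choice of $\beta$.
\end{proof}

It is not enough to test $\tL(\la)$ alone. For $\g=\mf{sl}(3)$, take $\langle\la+\rho_\oa,\alpha^\vee\rangle=\frac12$ for both simple roots $\alpha$. Then $L(\la)$ is $\alpha$-free for both, but $\Gamma_\zeta(L(\la))=0$ for non-singular $\zeta$.

\section{Simple and standard Whittaker modules}\label{s5}

\subsection{Arbitrary classical Lie superalgebras}

\begin{lem}\label{lem:hom}
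Let $\la$ and $\mu$ be $\zeta$-admissible, and let $x\in X$. The degree $x$ part of $\Hom^\bullet(\tL(\la,\zeta),\tL(\mu,\zeta))$ is non-zero if and only if $\mu=w*\la$ and $x=x_\la(w)$ for some $w\in W_\zeta$. In this case its dimension is $\dim\End^\bullet\tL(\la)$.
\end{lem}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:inv}.

Conversely, let $\phi\neq0$ be an even or odd homomorphism of degree $x$. Both modules are graded-simple, so $\phi$ is bijective. Choose $\Lambda$ with $\tL(\la,\zeta)_\Lambda\ne0$. By Lemma \ref{lem:MSB}, this $\g_\oa$-module has a composition factor $L(\nu,\zeta)$ with $\nu\in\Lambda$ and $\nu\in\la+\Upsilon$. The same factor occurs in $\tL(\mu,\zeta)_{\Lambda+x}$. So, again by Lemma \ref{lem:MSB}, we have $w\cdot\nu\in\Lambda+x$ for some $w\in W_\zeta$. Then $x=x_\la(w)$ by \eqref{eq:x}.

Proposition \ref{prop:inv} now gives an isomorphism $\tL(w*\la,\zeta)\simeq\tL(\mu,\zeta)$ of degree zero. Hence $\mu=w*\la$, by Proposition \ref{prop:graded}(3). Finally, composition with $\phi^{-1}$ identifies the space in question with the degree zero part of $\End^\bullet\tL(\la,\zeta)$, which is $\End^\bullet\tL(\la)$.
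\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Propositions \ref{prop:adm} and \ref{prop:ss}.

Let $S\in\tN(\zeta)$ be simple. After a parity change, its even part contains a simple $\g_\oa$-module $L(\mu,\zeta)$, and we may take $\mu$ to be $\zeta$-antidominant. By Lemma \ref{lem:ind}, $S$ is a quotient of $\Gamma_\zeta(\Ind L(\mu))$. By exactness it is, up to parity, a composition factor of some $\tL(\la,\zeta)$. It is then a summand, by Part (1). The rest of Part (2) follows from Proposition \ref{prop:inv} and Lemma \ref{lem:hom}.

The algebra $D_\la$ is graded by $X\times\Z_2$. Its non-zero homogeneous elements are invertible, since $\tL(\la,\zeta)$ is graded-simple. Its component of degree $(0,\oa)$ is $\C$, by Proposition \ref{prop:graded}(3) and Schur's lemma. Hence its support is a subgroup of $X\times\Z_2$, and each non-zero component is one-dimensional. That is, $D_\la$ is a twisted group superalgebra of its support.

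By Lemma \ref{lem:hom}, the image of the support in $X$ is $A_\la$, and $D_\la$ has the stated dimension. The degrees occurring in $\tL(\la,\zeta)$ lie in $(\la+\tQ)/Q$, so $A_\la\subseteq\tQ/Q$. This proves Part (3).

For the last assertion, the simple summands of a semisimple module of finite length correspond, up to parity, to the simple supermodules over its endomorphism superalgebra.
\end{proof}

The same arguments realize $\Gamma_\zeta$ as a quotient functor. For integral weights, compare \cite{CCM,CC1,CC2}. Let $\mc O_{\la+\tQ}$ be the subcategory of modules with weights in $\la+\tQ$.

\begin{cor}
Suppose that $x_\la(w)\in\tQ/Q$ implies $x_\la(w)=0$, for $w\in W_\zeta$. Then $\Gamma_\zeta$ induces an equivalence from $\mc O_{\la+\tQ}/(\mc K\cap\mc O_{\la+\tQ})$ onto a full subcategory of $\tN(\zeta)$ closed under subquotients. The hypothesis holds for all $\la$ and $\zeta$ if $\g$ is $\mf{gl}(m|n)$, $\mf{osp}(2|2n)$, $\mf p(n)$ or $\mf q(n)$.
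\end{cor}

\begin{proof}
Let $M,N\in\mc O_{\la+\tQ}$ and $\Lambda\neq\Lambda'$. By Lemma \ref{lem:MSB} and \eqref{eq:x}, the modules $\Gamma_\zeta(M)_\Lambda$ and $\Gamma_\zeta(N)_{\Lambda'}$ have no common $\g_\oa$-composition factor. So all submodules of $\Gamma_\zeta(M)$ are graded, and all homomorphisms $\Gamma_\zeta(M)\to\Gamma_\zeta(N)$ have degree zero. Now apply Proposition \ref{prop:graded}.

The elements $w\in W_\zeta$ with $x_\la(w)\in\tQ/Q$ form a finite group, on which $x_\la$ is a homomorphism. For the four listed series $\tQ/Q$ is torsion-free, so this homomorphism is zero.
\end{proof}

\subsection{Lie superalgebras in Kac's list}

\begin{proof}[Proof of Theorem B]
Let $\la$ be $\zeta$-admissible, and put $V=\tL(\la,\zeta)$. As $V$ is semisimple, it is simple provided that every non-zero even or odd element of $D_\la$ is invertible. If $A_\la=0$, this holds because $D_\la=\End^\bullet\tL(\la)$. Once simplicity is known, the bijection follows from Theorem A.

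In case \eqref{listQ} we have $\tQ=Q$, so $A_\la=0$.

In case \eqref{listI} there is a compatible $\Z$-gradation $\g=\g_{-1}\oplus\g_\oa\oplus\g_1$. The invariants $\tL(\la)^{\g_1}$ form a simple $\g_\oa$-module, by \cite[Lemma 3.2, Corollary 4.3]{CM}. As $\g_1$ is spanned by weight vectors, we have $V^{\g_1}=\Gamma_\zeta(\tL(\la)^{\g_1})$. So $V^{\g_1}$ lies in a single degree. It is non-zero, because $\g_1$ acts nilpotently on $V$. An invertible homogeneous endomorphism of $V$ preserves $V^{\g_1}$, and therefore has degree zero. Thus $A_\la=0$.

In case \eqref{listII} we have $\mf h=\ft$, so $\End^\bullet\tL(\la)=\C$. The $\g_\oa$-module $\g_\ob$ is simple and self-dual. Its weights therefore lie in one class $\varepsilon\in X$, and $2\varepsilon=0$. Moreover $\varepsilon\ne0$, since $\g_\ob$ is a sum of copies of the natural module over a factor $\mf{sp}(2n)$ or $\mf{sl}(2)$ of $\g_\oa$. Hence $A_\la\subseteq\tQ/Q=\{0,\varepsilon\}$.

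A product of root vectors has weight in $Q$ if and only if it is even. So the even and odd parts of $V$ are its two graded components, and an endomorphism of degree $\varepsilon$ is odd. By Theorem A(3), either $A_\la=0$ and $D_\la=\C$, or $A_\la\neq0$ and $D_\la=\C\oplus\C\theta$ with $\theta$ odd and invertible. In both cases $V$ is simple, and it has the stated type.
\end{proof}

Let $\g$ be basic, $\mf p(n)$ or $\mf q(n)$. Let $\mc W$ be its principal finite $W$-superalgebra as defined in \cite{CC2}, with associated non-singular character $\zeta$. By \cite[Theorem B]{CC2}, taking Whittaker vectors is an equivalence from $\tN(\zeta)$ to the finite-dimensional $\mc W$-modules, and all simple $\mc W$-modules are finite-dimensional. Theorem B therefore has the following consequence.

\begin{cor}
Up to parity, the simple $\mc W$-modules are in bijection with the orbits $W*\la$ of $\zeta$-admissible weights. The orbit of $\la$ corresponds to the space of Whittaker vectors in $\tL(\la,\zeta)$.
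\end{cor}

\subsection{Explicit formulas}
Let $\g$ be $\mf{gl}(m|n)$, $\mf{osp}(m|2n)$, $D(2,1;a)$, $G(3)$ or $F(4)$, and let $\rho$ be its Weyl vector. For $\alpha\in\Pi_\oa$, choose a Borel subalgebra $\mf b^\sharp$, with even part $\ft\oplus\mf n_\oa$, for which $\alpha$ or $\alpha/2$ is a simple root. Let $\rho^\sharp$ be its Weyl vector, and let $\la^\sharp$ be the $\mf b^\sharp$-highest weight of $\tL(\la)$.

Such a Borel subalgebra is reached by a sequence of odd reflections. Under the reflection in a simple isotropic root $\gamma$, the shifted highest weight $\la+\rho$ is unchanged if $(\la+\rho,\gamma)\ne0$, and becomes $\la+\rho+\gamma$ otherwise; see \cite[Section 1.4]{CW} and \cite[Section 2]{CoM}.

\begin{prop}\label{prop:explicit}
\leavevmode
\begin{enumerate}
\item For $\g$ as above, $\tL(\la)$ is $\alpha$-finite if and only if $\langle\la^\sharp,\alpha^\vee\rangle\in\Z_{\ge0}$. If $\langle\la,\alpha^\vee\rangle\notin\Z$, then
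\[
(s_\alpha*\la)^\sharp=s_\alpha(\la^\sharp+\rho^\sharp)-\rho^\sharp.
\]
\item For $\g=\mf q(n)$ and $\alpha=\epsilon_i-\epsilon_{i+1}$, the module $\tL(\la)$ is $\alpha$-finite if and only if $\la_i-\la_{i+1}\in\Z_{>0}$ or $\la_i=\la_{i+1}=0$. If $\la_i-\la_{i+1}\notin\Z$, then
\[
s_\alpha*\la=\begin{cases}s_\alpha\la,&\text{if }\la_i+\la_{i+1}\ne0,\\ s_\alpha\la-\alpha,&\text{if }\la_i+\la_{i+1}=0.\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
In (2), put $\mf b^\sharp=\mf h\oplus\mf n$. Choose $H'\in\ft$ that vanishes on $\alpha$ and is positive on the simple roots of $\mf b^\sharp$ not proportional to $\alpha$. Let $\mf k$ be the centralizer of $H'$ in $\g$. The top $H'$-eigenspace $T$ of $\tL(\la)$ is the simple $\mf k$-module of highest weight $\la^\sharp$.

Since $T$ generates $\tL(\la)$, the latter is $\alpha$-finite if and only if $T$ is finite-dimensional. The finiteness criteria are thus the usual ones for $\mf{sl}(2)$, $\mf{osp}(1|2)$ and $\mf q(2)$; see \cite[Chapter 2]{CW}.

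Now let $\alpha$ be non-integral for $\la$. The dot-action of $s_\alpha$ preserves the eigenvalues of $H'$. By \eqref{eq:mult}, $(s_\alpha*\la)^\sharp$ is the highest of the weights $s_\alpha\cdot\nu$, where $M_\alpha(\nu)$ runs over the composition factors of $T$.

If $\alpha$ is simple in (1), then $T=M_\alpha(\la^\sharp)$, and we obtain $s_\alpha\la^\sharp-\alpha$. If $\alpha/2$ is simple, then $T$ is a simple Verma module over $\ft+\mf{osp}(1|2)$. Its factors are $M_\alpha(\la^\sharp)$ and $M_\alpha(\la^\sharp-\alpha/2)$, and we obtain $s_\alpha\la^\sharp-\alpha/2$. As $\langle\rho^\sharp,\alpha^\vee\rangle$ equals $1$ and $\frac12$ respectively, (1) follows.

For (2), let $E$ be the highest weight space of $T$. The Verma $\mf k$-module covering $T$ has the factors $M_\alpha(\la)$ and $M_\alpha(\la-\alpha)$, each $\dim E$ times. Let $f$ and $\bar f$ be the standard even and odd root vectors of weight $-\alpha$, and let $\bar h_j$ be the standard basis of $\mf h_\ob$. Put
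\[
d=\la_i-\la_{i+1},\qquad\sigma=\la_i+\la_{i+1},\qquad\kappa=\bar h_i-\bar h_{i+1},
\]
so that $\kappa^2=\sigma$ on $E$. For $u,u'\in E$, the vector $fu+\bar fu'$ lies in the maximal submodule if and only if both root vectors of weight $\alpha$ kill it. This means that $du+\kappa u'=0=\kappa u+\sigma u'$. Since $d\ne0,1$, the solution space is zero if $\sigma\neq0$, and has dimension $\dim E$ if $\sigma=0$. So $M_\alpha(\la-\alpha)$ occurs in $T$ exactly when $\sigma\ne0$. As $s_\alpha\cdot(\la-\alpha)=s_\alpha\la$ and $s_\alpha\cdot\la=s_\alpha\la-\alpha$, this proves (2).
\end{proof}

\section{Multiplicities of standard Whittaker modules}\label{s6}

\subsection{The multiplicity formula}

\begin{proof}[Proof of Theorem C]
By exactness,
\[
[\Gamma_\zeta(M):S]=\sum_\nu[M:\tL(\nu)]\,[\tL(\nu,\zeta):S].
\]
By Theorem A and Proposition \ref{prop:inv}, the last factor equals $[\tL(\mu,\zeta):S]$ if $\nu\in W_\zeta*\mu$, and vanishes otherwise. For $\g$ in Kac's list we have $[\tL(\mu,\zeta):S]=1$, by Theorem B.
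\end{proof}

\subsection{Examples}
In both examples $\zeta$ is non-singular.

\begin{ex}\label{ex:osp}
Let $\g=\mf{osp}(1|2)$, with positive even root $\alpha$. Identify $\la$ with $\langle\la,\alpha^\vee\rangle$, so that $Q=2\Z$. For $\la\notin\Z$ we have $s_\alpha*\la=-1-\la$. The weight $\la=-\frac12$ is admissible and fixed, and $s_\alpha\la-\la=1\notin Q$. So $V=\tL(-\frac12,\zeta)$ is simple of type $\mathtt Q$, although $\tL(-\frac12)$ is not of type $\mathtt Q$.

Now let $\g=\mf{osp}(1|2)^{\oplus k}$ and $\la=(-\frac12,\dots,-\frac12)$. The outer tensor power $V^{\otimes k}$ is a non-zero graded submodule of $\tL(\la,\zeta)$, so the two coincide. The odd automorphisms of the $k$ factors generate a Clifford superalgebra of dimension $2^k=|A_\la|$, which must be all of $D_\la$. Hence $\tL(\la,\zeta)$ has length $2^{\lfloor k/2\rfloor}$. In particular, Theorem B does not extend to all classical Lie superalgebras.
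\end{ex}

\begin{ex}
Let $\g=D(2,1;a)$, with even roots $\pm2\epsilon_i$ and odd roots $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. The $\epsilon_i$ are orthogonal, with $(\epsilon_i,\epsilon_i)=-1-a,\,1,\,a$ for $i=1,2,3$. Put
\[
\beta=\epsilon_1+\epsilon_2+\epsilon_3,\qquad\gamma_1=\epsilon_1-\epsilon_2-\epsilon_3,\qquad\gamma_2=\epsilon_1+\epsilon_2-\epsilon_3,
\]
and take the simple roots $\gamma_1,2\epsilon_2,2\epsilon_3$. For $k\in\frac12+\Z$, let $\la_k=k\beta-\rho$. These weights are atypical. No even root is integral for them, so they are admissible.

We compute the action of the longest element $w_0=-1$ on shifted highest weights. The reflections in $2\epsilon_2$ and $2\epsilon_3$ send $k\beta$ to $k\gamma_1$. The odd reflections in $\gamma_1$ and then $\gamma_2$ make $2\epsilon_1$ simple. They turn $k\gamma_1$ into $(k+1)\gamma_1$, because $(\gamma_1,\gamma_1)=0$ and $(\gamma_1,\gamma_2)\neq0$. Reflecting in $2\epsilon_1$ gives $-(k+1)\beta$. This is unchanged on returning to the original Borel subalgebra, since $(\beta,\gamma_1)$ and $(\beta,\gamma_2)$ are non-zero. Thus $w_0*\la_k=\la_{-k-1}$, and
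\[
\tL(\la_k,\zeta)\simeq\tL(\la_{-k-1},\zeta).
\]
For $k\ne-\frac12$, these two weights are conjugate under neither the $\rho$-shifted nor the $\rho_\oa$-shifted action of $W$. For $k=-\frac12$ the weight is fixed by $w_0$, and $w_0\la_k-\la_k=-2\la_k\notin Q$. So $\tL(\la_{-1/2},\zeta)$ is a simple atypical Whittaker module of type $\mathtt Q$.
\end{ex}

\end{document}
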